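\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{remark}[lemma]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\ha}{\frac12}
\newcommand{\tha}{\frac32}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Eo}{\mathring E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fN}{\mathfrak N}

\begin{document}
\title{Factorisation of Segregated Boundary-Domain Integral Equations\\ with Non-smooth Coefficient on Lipschitz Domains}
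\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Six segregated boundary-domain integral equation (BDIE) systems are considered for the Dirichlet and Neumann problems for $\nabla\cdot(a\nabla u)=f$ in $H^s(\Omega)$, $\ha<s<\tha$, where $\Omega$ is a bounded Lipschitz domain and $a$ is a non-smooth coefficient. A short proof is given of Mikhailov's theorems on their equivalence to the boundary value problems, on their invertibility in the Dirichlet case, and on their kernels, cokernels and stabilisation in the Neumann case. Each BDIE operator is written as the weak operator of the boundary value problem followed by an explicit isomorphism built from harmonic potentials. For $s<1$ and the four systems that admit a H\"older coefficient, the earlier assumption that $a$ is Lipschitz is removed.
\end{abstract}

\section{Introduction}

Diffusion in an inhomogeneous medium is described by an equation whose fundamental solution is rarely known. A parametrix (Levi function) can be used in its place, see \cite{Miranda,Mik2002}. A boundary value problem (BVP) then turns into a system of boundary-domain integral equations (BDIEs). One has to show that the system is equivalent to the BVP and to decide whether its operator is invertible.

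For the mixed problem with smooth coefficient and boundary this was done by Chkadua, Mikhailov and Natroshvili \cite{CMN}. The Dirichlet and Neumann problems with general right-hand sides were treated by Mikhailov, first in the smooth setting \cite{Mik2015}, and then on Lipschitz domains, with a non-smooth coefficient and for all $\ha<s<\tha$, in \cite{Mik2018}. The main result of \cite{Mik2018} concerns three systems for each problem and has four parts:
\begin{itemize}\itemsep0pt
\item[(a)] all six systems are equivalent to their BVPs (Theorems 5.2 and 6.3 there);
\item[(b)] the three Dirichlet operators are isomorphisms (Theorems 5.3 and 5.4);
\item[(c)] the three Neumann operators are Fredholm of index zero, with explicit one-dimensional kernels and cokernels (Theorems 6.4, 6.5, 6.7, 6.9 and 6.12);
\item[(d)] explicit rank-one perturbations make the Neumann operators invertible (Theorem 6.14).
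\end{itemize}
The proof in \cite{Mik2018} first develops mapping and jump properties of the parametrix-based potentials, and obtains the third Green identity by limiting procedures. Equivalence and the Fredholm property are then proved system by system, and each cokernel needs its own representation lemma.

In this paper (a)--(d) are deduced from one identity, Theorem~\ref{T:fact}. It says that
\[
\mbox{residual of the BDIE system}=\cM\,(\mbox{residual of the BVP}),
\]
where $\cM$ is one of three operators, the same three for both problems. That they are isomorphisms follows from a single computation with harmonic potentials (Theorem~\ref{T:iso}). Equivalence is then immediate, and all remaining questions concern the two BVP operators. These are formally symmetric, so either the kernel or the cokernel consists of functions of finite energy and can be read off from the energy identity. The argument uses no jump relations for the parametrix-based potentials, no products in Triebel--Lizorkin spaces, no Fredholm theory for the hypersingular operator and no transfer of kernels from $s=1$. Parts (a)--(d) appear below as Theorems \ref{T:eqD} and \ref{T:eqN}, \ref{T:D}, \ref{T:N} and \ref{T:stab}. The assumption $a\in C_+^{\max\{1,s\}}$ made in \cite{Mik2018} is weakened to $a\in C_+^s$.

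Several ingredients have predecessors. Representing an arbitrary right-hand side by potentials is a device of \cite{CMN}. For smooth coefficients and $s=1$ it has been combined with a separately proved equivalence theorem and the known solvability of the BVP to obtain invertibility, see also \cite{MikPor,Por}. In \cite[Lemmas 6.6 and 6.8]{Mik2018} two of our three operators $\cM$ are inverted, up to a sign, in order to find cokernels. The comparison with a triangular matrix, which we use once for each problem, is also taken from \cite{CMN,Mik2018}, and the stabilisation goes back to \cite{Mik1999}. What is added here is the operator identity, which replaces the separate arguments for the six systems, together with the joint inversion of the three factors and the duality argument.

Besides standard facts on Sobolev spaces and the Newtonian potential, we quote two classical results, stated in Section~\ref{S:aux}: a multiplier theorem, and the invertibility of harmonic layer operators. Both are also used without proof in \cite{Mik2018}. No lemma of \cite{Mik2018} and no solvability theorem for variable coefficients is assumed.

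\section{Spaces and co-normal derivatives}

Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded Lipschitz domain with connected boundary and outward unit normal $\nu$, and $\ha<s<\tha$. Dual pairings are bilinear, and $r_\Omega$ is the restriction to $\Omega$. We use the Sobolev spaces $H^t(\Omega)$ and $H^t(\pO)$, and the space $\Ht^t(\Omega)=[H^{-t}(\Omega)]^*$ of elements of $H^t(\R^n)$ supported in $\overline\Omega$. The following facts can be found in \cite[Chapter 3]{McLean}, \cite{Costabel} and \cite[Section 2]{Mik2011}.
\begin{itemize}\itemsep0pt
\item The set $C^\infty(\overline\Omega)$ is dense in $H^t(\Omega)$, and $H^t(\Omega)\subset H^{t'}(\Omega)$ compactly if $t>t'$.
\item For $|t|<\ha$ the map $r_\Omega:\Ht^t(\Omega)\to H^t(\Omega)$ is an isomorphism. Its inverse $\Eo$ is the extension by zero. Moreover, $r_\Omega$ is injective on $\Ht^{-\ha}(\Omega)$ and maps $\Ht^{s-2}(\Omega)$ onto $H^{s-2}(\Omega)$.
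\item For $\ha<t<\tha$ the trace $\gamma:H^t(\Omega)\to H^{t-\ha}(\pO)$ is continuous and onto, and its kernel is the closure of $C_0^\infty(\Omega)$. By duality, $\gamma^*$ is an isomorphism of $H^{t-\tha}(\pO)$ onto $\{g\in\Ht^{t-2}(\Omega):r_\Omega g=0\}$.
\end{itemize}
By density, the Gauss formula extends to all $v\in H^t(\Omega)$, $\ha<t<\tha$, in the form
\begin{equation}\label{gauss}
\nabla\Eo v=\Eo\nabla v-\gamma^*(\nu\,\gamma v)\quad\mbox{in }\R^n.
\end{equation}

As in \cite{Mik2018}, $C_+^t(\overline\Omega)$ stands for $L_\infty(\Omega)$ if $t=0$, for $C^{0,1}(\overline\Omega)$ if $t=1$, and for $\bigcup_{\epsilon>0}C^{m,\theta+\epsilon}(\overline\Omega)$ if $t=m+\theta$ with $m$ an integer and $0<\theta<1$. Our standing assumption is
\begin{equation}\label{coef}
a\in C_+^s(\overline\Omega),\qquad a\ge a_{\min}>0.
\end{equation}
By Theorem~\ref{T:mult}, $a$ and $1/a$ are multipliers in $H^s(\Omega)$ and $H^{\pm(s-1)}(\Omega)$. Taking traces, they are multipliers in $H^{s-\ha}(\pO)$ too.

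Let $Au:=\nabla\cdot(a\nabla u)$ in $\Omega$ and $\check Au:=\nabla\cdot\Eo(a\nabla u)$ in $\R^n$. Then $r_\Omega\check Au=Au$, the operator $\check A:H^t(\Omega)\to\Ht^{t-2}(\Omega)$ is continuous for both $t=s$ and $t=2-s$, and
\begin{equation}\label{sym}
\langle\check Au,v\rangle=-\langle a\nabla u,\nabla v\rangle_\Omega=\langle\check Av,u\rangle,\qquad u\in H^s(\Omega),\ v\in H^{2-s}(\Omega).
\end{equation}
If $u\in H^s(\Omega)$, $g\in\Ht^{s-2}(\Omega)$ and $r_\Omega g=Au$, then the \emph{generalised co-normal derivative} $T^+(g;u)\in H^{s-\tha}(\pO)$ is defined by the first Green identity
\begin{equation}\label{T}
\gamma^*T^+(g;u)=g-\check Au.
\end{equation}
It is linear and continuous in the pair $(g;u)$. If $g$ can be chosen in $\Ht^{-\ha}(\Omega)$, this choice is unique and gives the \emph{canonical} co-normal derivative $T^+u$. For $a=1$ we write $\check\Delta$ and $T^+_\Delta$.

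We understand the product $u\nabla a$ as $\nabla(au)-a\nabla u\in H^{s-1}(\Omega)$. This is the continuous extension to $H^s(\Omega)$ of the usual product with a smooth $u$. Put
\begin{equation}\label{Anabla}
A^\nabla u:=-\nabla\cdot\Eo(u\nabla a)=\check Au-\check\Delta(au).
\end{equation}

\begin{lemma}\label{L:comp}
The operator $A^\nabla:H^s(\Omega)\to\Ht^{s-2}(\Omega)$ is compact.
\end{lemma}
\begin{proof}
We show that $u\mapsto u\nabla a$ is compact from $H^s(\Omega)$ to $H^{s-1}(\Omega)$. If $s\ge1$, or if $a$ is smooth, this holds because $\nabla a$ is a multiplier in $H^{s-1}(\Omega)$. If $s<1$, extend and mollify $a$ to get smooth $a_k\to a$ in $C^{0,\eta}(\overline\Omega)$ for some $\eta\in(s,1)$. For $b=a-a_k$, Theorem~\ref{T:mult} gives
\[
\|\nabla(bu)-b\nabla u\|_{H^{s-1}(\Omega)}\le C\|b\|_{C^{0,\eta}(\overline\Omega)}\|u\|_{H^s(\Omega)},
\]
so our map is a norm limit of compact operators.
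\end{proof}

\section{Harmonic and parametrix-based potentials}

Let $P_\Delta(x,y)=-[(n-2)\omega_n|x-y|^{n-2}]^{-1}$ be the fundamental solution of the Laplace operator, where $\omega_n$ is the area of the unit sphere. Let $\cP_\Delta g$ be the restriction to $\Omega$ of the Newtonian potential of a compactly supported distribution $g$. Then $\Delta\cP_\Delta g=\cP_\Delta\Delta g=r_\Omega g$. The operator $\cP_\Delta:\Ht^{t-2}(\Omega)\to H^t(\Omega)$ is continuous for all $t$, and it is symmetric. The single and double layer potentials, with kernels $-P_\Delta$ and $-\partial_{\nu(x)}P_\Delta$, are the harmonic functions
\[
V_\Delta\psi=-\cP_\Delta\gamma^*\psi,\qquad W_\Delta\varphi=\cP_\Delta\nabla\cdot\gamma^*(\nu\varphi).
\]
Applying $\cP_\Delta\nabla\cdot{}$ to \eqref{gauss}, we get the classical Green formula
\begin{equation}\label{green}
v+W_\Delta\gamma v=\cP_\Delta\check\Delta v,\qquad v\in H^s(\Omega).
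\end{equation}
It follows that $V_\Delta:H^{s-\tha}(\pO)\to H^s(\Omega)$ and $W_\Delta:H^{s-\ha}(\pO)\to H^s(\Omega)$ are continuous. The usual boundary operators are
\[
\cV_\Delta=\gamma V_\Delta,\qquad \cW_\Delta=\gamma W_\Delta+\tfrac12I,\qquad \cW'_\Delta=T^+_\Delta V_\Delta-\tfrac12I,\qquad \cL_\Delta=T^+_\Delta W_\Delta.
\]
By Theorem~\ref{T:layer}, the equilibrium density $e:=\cV_\Delta^{-1}1$ belongs to $H^{t}(\pO)$ for all $t\in(-1,0)$, and $\langle e,1\rangle>0$.

\begin{lemma}\label{L:uniq}
A harmonic function $v\in H^s(\Omega)$ with $\gamma v=0$ is zero. In particular, $V_\Delta e=1$ in $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{T} and \eqref{green}, $v=V_\Delta T^+_\Delta v$. Hence $\cV_\Delta T^+_\Delta v=0$, and $T^+_\Delta v=0$ by Theorem~\ref{T:layer}.
\end{proof}

The potentials associated with the parametrix $P(x,y)=P_\Delta(x,y)/a(y)$ and its remainder $\nabla a(x)\cdot\nabla_xP(x,y)$ are
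\begin{equation}\label{pot}
\cP g=\frac1a\cP_\Delta g,\qquad \cR u=\frac1a\cP_\Delta A^\nabla u,\qquad V\psi=\frac1aV_\Delta\psi,\qquad W\varphi=\frac1aW_\Delta(a\varphi).
\end{equation}
They act continuously into $H^s(\Omega)$, and $\cR:H^s(\Omega)\to H^s(\Omega)$ is compact by Lemma~\ref{L:comp}. We set $\cV=\gamma V$ and $\cW=\gamma W+\ha I$.

Two of the six systems contain co-normal derivatives of these potentials and are formulated for $a\in C_+^{\tha}(\overline\Omega)$. They involve $\cR_*g:=-\nabla\cdot((\cP g)\nabla a)$ and $\cW':=T^+V-\ha I$. We have defined $\cW$ and $\cW'$ by interior limits, so $a$ need not be given outside $\overline\Omega$; they are the operators denoted in the same way in \cite{Mik2018}.

\begin{lemma}\label{L:row}
Let $a\in C_+^{\tha}(\overline\Omega)$, $u\in H^s(\Omega)$, $\varphi\in H^{s-\ha}(\pO)$, $\psi\in H^{s-\tha}(\pO)$ and $\tilde f\in\Ht^{s-2}(\Omega)$. Then the left-hand sides below are well defined, and
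\begin{align*}
T^+V\psi&=T^+_\Delta V_\Delta\psi-(\partial_\nu a)\gamma V\psi,\\
T^+W\varphi&=\cL_\Delta(a\varphi)-(\partial_\nu a)\gamma W\varphi,\\
T^+\cR u&=T^+_\Delta(A^\nabla u;a\cR u)-(\partial_\nu a)\gamma(u+\cR u),\\
T^+(\tilde f+\Eo\cR_*\tilde f;\cP\tilde f)&=T^+_\Delta(\tilde f;\cP_\Delta\tilde f)-(\partial_\nu a)\gamma\cP\tilde f.
\end{align*}
\end{lemma}
\begin{proof}
Let $z\in H^s(\Omega)$. By Theorem~\ref{T:mult}, $z\nabla a\in H^t(\Omega)$ for some $t\in(\ha,1)$. Hence $Qz:=\Eo\nabla\cdot(z\nabla a)\in\Ht^{-\ha}(\Omega)$, and \eqref{gauss} gives
\begin{equation}\label{Q}
A^\nabla z=-Qz+\gamma^*((\partial_\nu a)\gamma z).
\end{equation}
Here $(\partial_\nu a)\gamma z\in L_2(\pO)\subset H^{s-\tha}(\pO)$. If $g\in\Ht^{s-2}(\Omega)$ and $r_\Omega g=\Delta(az)$, then by \eqref{Anabla} and \eqref{Q} we have $g-Qz-\check Az=g-\check\Delta(az)-\gamma^*((\partial_\nu a)\gamma z)$. By \eqref{T} this means that
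\[
T^+(g-Qz;z)=T^+_\Delta(g;az)-(\partial_\nu a)\gamma z.
\]
Take $(g,z)=(0,V\psi)$, $(0,W\varphi)$, $(-Qu,\cR u)$ and $(\tilde f,\cP\tilde f)$. In the first three cases $g-Qz\in\Ht^{-\ha}(\Omega)$, so the derivative on the left is canonical. In the third case use also \eqref{Q} with $z=u$, and in the fourth $-Q\cP\tilde f=\Eo\cR_*\tilde f$.
\end{proof}

\section{The third Green identity in factorised form}

Let $u\in H^s(\Omega)$, $\varphi\in H^{s-\ha}(\pO)$, $\psi\in H^{s-\tha}(\pO)$ and $\tilde f\in\Ht^{s-2}(\Omega)$ be arbitrary and unrelated. Consider one expression in the domain and three on the boundary,
\begin{align*}
Z_0&:=u+\cR u-V\psi+W\varphi-\cP\tilde f,\\
Z_\gamma&:=\tfrac12\varphi+\gamma\cR u-\cV\psi+\cW\varphi-\gamma\cP\tilde f,\\
Z_\Delta&:=\tfrac12\psi+T^+_\Delta(A^\nabla u;a\cR u)-\cW'_\Delta\psi+\cL_\Delta(a\varphi)-T^+_\Delta(\tilde f;\cP_\Delta\tilde f),\\
Z_A&:=\tfrac12\psi+T^+\cR u-\cW'\psi+T^+W\varphi-T^+(\tilde f+\Eo\cR_*\tilde f;\cP\tilde f).
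\end{align*}
Every BDIE system of \cite{Mik2018} has the form $Z_0=0$, $Z_j=0$ with $j\in\{\gamma,\Delta,A\}$. \emph{Whenever $j=A$, we assume that $a\in C_+^{\tha}(\overline\Omega)$.} Put
\[
X:=\Ht^{s-2}(\Omega)\times H^{s-\ha}(\pO),\quad Y_\gamma:=H^s(\Omega)\times H^{s-\ha}(\pO),\quad Y_\Delta=Y_A:=H^s(\Omega)\times H^{s-\tha}(\pO).
\]
With $(h,\chi)\in X$ we associate the triple
\begin{equation}\label{triple}
w:=\cP_\Delta h+W_\Delta(a\chi),\qquad \mu:=a\chi+\gamma w,\qquad \lambda:=T^+_\Delta(h;w),
\end{equation}
and we define continuous operators $\cM_j:X\to Y_j$ by
\[
\cM_\gamma(h,\chi):=\Big(\frac wa,\frac\mu a\Big),\qquad
\cM_\Delta(h,\chi):=\Big(\frac wa,\lambda\Big),\qquad
\cM_A(h,\chi):=\Big(\frac wa,\lambda-(\partial_\nu a)\gamma\frac wa\Big).
\]
One may think of $\mu$ and $\lambda$ as the exterior Cauchy data of the potential $w$, which suggests that each of them determines the other.

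\begin{theorem}\label{T:fact}
For $j=\gamma,\Delta,A$,
\begin{equation}\label{fact}
(Z_0,Z_j)=\cM_j(h,\chi),\qquad\mbox{where}\quad h=\check Au+\gamma^*\psi-\tilde f,\quad \chi=\varphi-\gamma u.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{green}, $au=\cP_\Delta\check\Delta(au)-W_\Delta(a\gamma u)$. Together with \eqref{pot} and \eqref{Anabla} this gives
\[
aZ_0=\cP_\Delta\big[\check\Delta(au)+A^\nabla u+\gamma^*\psi-\tilde f\,\big]+W_\Delta(a\varphi-a\gamma u)=w.
\]
Directly from the definitions, $Z_\gamma=\gamma Z_0+\varphi-\gamma u=\mu/a$. Next, the five pairs
\[
(\check\Delta(au);au),\quad (A^\nabla u;a\cR u),\quad (\gamma^*\psi;-V_\Delta\psi),\quad (0;W_\Delta(a\varphi)),\quad (-\tilde f;-\cP_\Delta\tilde f)
\]
add up to $(h;aZ_0)=(h;w)$. By \eqref{T}, the value of $T^+_\Delta$ on the first pair is $0$, and on the third it is $\psi-T^+_\Delta V_\Delta\psi=\ha\psi-\cW'_\Delta\psi$. The other three pairs give the remaining terms of $Z_\Delta$, so $Z_\Delta=T^+_\Delta(h;w)=\lambda$. Finally, the four formulas of Lemma~\ref{L:row} add up to $Z_A=Z_\Delta-(\partial_\nu a)\gamma Z_0$.
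\end{proof}

Define functionals $g_j^*\in Y_j^*$ on $\cF=(\cF_1,\cF_2)$ by
\begin{equation}\label{gstar}
g^*_\gamma(\cF):=-\langle e,a\cF_2\rangle,\qquad g^*_\Delta(\cF):=\langle\cF_2,1\rangle,\qquad g^*_A(\cF):=\langle\cF_2+(\partial_\nu a)\gamma\cF_1,1\rangle.
\end{equation}

\begin{theorem}\label{T:iso}
For $j=\gamma,\Delta,A$ the operator $\cM_j:X\to Y_j$ is an isomorphism, and
\begin{equation}\label{flux}
g_j^*(\cM_j(h,\chi))=\langle h,1\rangle.
\end{equation}
\end{theorem}
\begin{proof}
The pair $(h,\chi)$ is recovered from the triple \eqref{triple} by
\begin{equation}\label{back}
h=\check\Delta w+\gamma^*\lambda,\qquad a\chi=\mu-\gamma w.
\end{equation}
Conversely, take any $(w,\mu,\lambda)\in H^s(\Omega)\times H^{s-\ha}(\pO)\times H^{s-\tha}(\pO)$ and define $(h,\chi)\in X$ by \eqref{back}. Then \eqref{green} gives
\[
\cP_\Delta h+W_\Delta(a\chi)=w-V_\Delta\lambda+W_\Delta\mu.
\]
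So \eqref{triple} is a bijection of $X$ onto the set of triples with $V_\Delta\lambda=W_\Delta\mu$ in $\Omega$. By Lemma~\ref{L:uniq} this condition is equivalent to
\[
\cV_\Delta\lambda=(-\tfrac12I+\cW_\Delta)\mu.
\]
Both operators here are isomorphisms by Theorem~\ref{T:layer}. Thus $w$ and either one of $\mu,\lambda$ can be prescribed freely, and they determine the other. Hence $\cM_\gamma$ and $\cM_\Delta$ are bijective. So is $\cM_A$, which differs from $\cM_\Delta$ by a row operation. The inverses are continuous by Banach's theorem.

Since $\langle\check\Delta w,1\rangle=0$, we have $\langle h,1\rangle=\langle\lambda,1\rangle$. This is \eqref{flux} for $j=\Delta,A$. For $j=\gamma$, choose $v\in H^s(\Omega)$ with $\gamma v=\mu$. By \eqref{green} and $W_\Delta\mu=V_\Delta\lambda$, we have $v=\cP_\Delta(\check\Delta v+\gamma^*\lambda)$. As $\cP_\Delta$ is symmetric and $\cP_\Delta\gamma^*e=-1$,
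\[
-\langle e,\mu\rangle=-\langle\gamma^*e,v\rangle=\langle\check\Delta v+\gamma^*\lambda,1\rangle=\langle\lambda,1\rangle.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:eq}
For each $j$, the equations $Z_0=0$, $Z_j=0$ hold if and only if
\[
Au=r_\Omega\tilde f,\qquad \psi=T^+(\tilde f;u),\qquad \varphi=\gamma u.
\]
\end{corollary}
\begin{proof}
By Theorems \ref{T:fact} and \ref{T:iso}, the equations hold if and only if $\gamma^*\psi=\tilde f-\check Au$ and $\varphi=\gamma u$. Now use \eqref{T}.
\end{proof}

\section{BDIE systems for the Dirichlet problem}

Given $f\in H^{s-2}(\Omega)$ and $\varphi_0\in H^{s-\ha}(\pO)$, the Dirichlet problem asks for $u\in H^s(\Omega)$ such that
\begin{equation}\label{Dir}
Au=f\ \mbox{ in }\Omega,\qquad \gamma u=\varphi_0\ \mbox{ on }\pO.
\end{equation}

\subsection{Formulation and equivalence}

Fix any $\tilde f\in\Ht^{s-2}(\Omega)$ with $r_\Omega\tilde f=f$, put $\varphi=\varphi_0$, and regard $(u,\psi)\in H^s(\Omega)\times H^{s-\tha}(\pO)$ as unknown. For $j=\gamma,\Delta,A$ the equations $Z_0=0$, $Z_j=0$ are the systems (D1), (D2$_\Delta$), (D2) of \cite{Mik2018}, respectively. Moving the data to the right, we write them as $\fD_j(u,\psi)=\cF^D_j$, where\footnote{The matrices and spaces are read off from the systems. In the operator statements of \cite{Mik2018}, the entry $I-\cR$ in the first matrix and the space $H^{s-\ha}(\pO)$ for $\psi$ are misprints.}
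\begin{gather*}
\fD_\gamma=\begin{bmatrix}I+\cR&-V\\ \gamma\cR&-\cV\end{bmatrix},\qquad
\fD_\Delta=\begin{bmatrix}I+\cR&-V\\ T^+_\Delta(A^\nabla;a\cR)&\ha I-\cW'_\Delta\end{bmatrix},\\
\fD_A=\begin{bmatrix}I+\cR&-V\\ T^+\cR&\ha I-\cW'\end{bmatrix}.
\end{gather*}
Identity \eqref{fact} becomes
\begin{equation}\label{factD}
\fD_j=\cM_j\cB^D,\qquad \cF_j^D=\cM_j(\tilde f,-\varphi_0),\qquad\mbox{where }\ \cB^D(u,\psi):=(\check Au+\gamma^*\psi,-\gamma u).
\end{equation}

\begin{theorem}\label{T:eqD}
A pair $(u,\psi)\in H^s(\Omega)\times H^{s-\tha}(\pO)$ solves any one of the systems {\rm(D1), (D2$_\Delta$), (D2)} if and only if $u$ solves \eqref{Dir} and $\psi=T^+(\tilde f;u)$. In particular, the systems have the same solutions.
\end{theorem}
\begin{proof}
This is Corollary~\ref{C:eq} with $\varphi=\varphi_0$.
\end{proof}

\subsection{Invertibility of the operators}

\begin{theorem}\label{T:D}
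Let $a$ satisfy \eqref{coef}, with $a\in C_+^{\tha}(\overline\Omega)$ if $j=A$. For $j=\gamma,\Delta,A$ the operator $\fD_j:H^s(\Omega)\times H^{s-\tha}(\pO)\to Y_j$ is an isomorphism.
\end{theorem}
\begin{proof}
By \eqref{factD} it suffices to show that $\cB^D$ is an isomorphism onto $X$. Deleting the compact terms with $\cR$ from $\fD_\gamma$ leaves a triangular matrix with the invertible diagonal entries $I$ and $-\cV=-a^{-1}\cV_\Delta$. So $\cB^D=\cM_\gamma^{-1}\fD_\gamma$ is Fredholm of index zero. Consider the equations
\[
\check Av+\gamma^*\eta=0,\quad \gamma v=0,\qquad (v,\eta)\in H^t(\Omega)\times H^{t-\tha}(\pO).
\]
For $t=s$ they describe the kernel of $\cB^D$. For $t=2-s$ they say, by \eqref{sym}, that $(v,-\eta)\in X^*$ annihilates the range of $\cB^D$. One of these two values of $t$ is at least $1$. For that value $v\in H^1(\Omega)\subset H^{2-t}(\Omega)$, so we may test with $\bar v$ and obtain $\int_\Omega a|\nabla v|^2dx=0$. Then $v$ is a constant with zero trace, whence $v=0$ and $\eta=0$. Thus the kernel or the cokernel is trivial. As the index is zero, both are.
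\end{proof}

Theorems \ref{T:eqD} and \ref{T:D} give the following consequence.

\begin{corollary}
Under \eqref{coef}, problem \eqref{Dir} has a unique solution in $H^s(\Omega)$, and it depends continuously on $(f,\varphi_0)$.
\end{corollary}

\section{BDIE systems for the Neumann problem}

Given $\tilde f\in\Ht^{s-2}(\Omega)$ and $\psi_0\in H^{s-\tha}(\pO)$, the Neumann problem asks for $u\in H^s(\Omega)$ such that
\begin{equation}\label{Neu}
Au=r_\Omega\tilde f\ \mbox{ in }\Omega,\qquad T^+(\tilde f;u)=\psi_0\ \mbox{ on }\pO.
\end{equation}

\subsection{Formulation and equivalence}

Put $\psi=\psi_0$ and regard $\cU=(u,\varphi)\in H^s(\Omega)\times H^{s-\ha}(\pO)$ as unknown. For $j=\gamma,\Delta,A$ the equations $Z_0=0$, $Z_j=0$ are the systems (N2), (N1$_\Delta$), (N1) of \cite{Mik2018}, respectively. We write them as $\fN_j\,\cU=\cF_j^N$, where
\begin{gather*}
\fN_\gamma=\begin{bmatrix}I+\cR&W\\ \gamma\cR&\ha I+\cW\end{bmatrix},\qquad
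\fN_\Delta=\begin{bmatrix}I+\cR&W\\ T^+_\Delta(A^\nabla;a\cR)&\cL_\Delta(a\,\cdot)\end{bmatrix},\\
\fN_A=\begin{bmatrix}I+\cR&W\\ T^+\cR&T^+W\end{bmatrix}.
\end{gather*}
Identity \eqref{fact} becomes
\begin{equation}\label{factN}
\fN_j=\cM_j\cB^N,\qquad \cF_j^N=\cM_j(\tilde f-\gamma^*\psi_0,0),\qquad\mbox{where }\ \cB^N(u,\varphi):=(\check Au,\varphi-\gamma u).
\end{equation}

\begin{theorem}\label{T:eqN}
A pair $(u,\varphi)\in H^s(\Omega)\times H^{s-\ha}(\pO)$ solves any one of the systems {\rm(N2), (N1$_\Delta$), (N1)} if and only if $u$ solves \eqref{Neu} and $\varphi=\gamma u$. In particular, the systems have the same solutions.
\end{theorem}
\begin{proof}
This is Corollary~\ref{C:eq} with $\psi=\psi_0$.
\end{proof}

\subsection{Kernels and cokernels of the operators}

\begin{theorem}\label{T:N}
Let $a$ satisfy \eqref{coef}, with $a\in C_+^{\tha}(\overline\Omega)$ if $j=A$. For $j=\gamma,\Delta,A$ the operator $\fN_j:H^s(\Omega)\times H^{s-\ha}(\pO)\to Y_j$ is Fredholm of index zero. Its kernel is spanned by $\cU^0=(1,1)$. Its cokernel is spanned by the functional $g_j^*$ from \eqref{gstar}, that is, its range is $\{\cF\in Y_j:g_j^*(\cF)=0\}$.
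\end{theorem}
\begin{proof}
Deleting the compact terms with $\cR$ from $\fN_\gamma$ leaves a triangular matrix with diagonal entries $I$ and $\ha I+\cW=a^{-1}(\ha I+\cW_\Delta)a$. By Theorem~\ref{T:layer}, $\cB^N=\cM_\gamma^{-1}\fN_\gamma$ is therefore Fredholm of index zero. Let $K_t=\{v\in H^t(\Omega):\check Av=0\}$. The kernel of $\cB^N$ is $\{(v,\gamma v):v\in K_s\}$. By \eqref{sym}, the annihilator of its range is $\{(v,0):v\in K_{2-s}\}$. Hence $\dim K_s=\dim K_{2-s}$.

Both spaces contain the constants. The one with $t\ge1$ contains nothing else, as testing with $\bar v$ shows. So both consist of the constants. Thus $\cB^N$ has kernel spanned by $\cU^0$ and range $\{(h,\chi)\in X:\langle h,1\rangle=0\}$. The theorem now follows from \eqref{factN} and Theorem~\ref{T:iso}.
\end{proof}

\begin{remark}\rm
The functionals $g^*_\Delta$ and $g^*_A$ are $g^{*1\Delta}$ and $g^{*1}$ of \cite{Mik2018}. The third functional appears there as
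\[
g^{*2}=\big(-a\gamma^*(\tfrac12I+\cW'_\Delta)e,\ -a(\tfrac12I-\cW'_\Delta)e\big).
\]
Since $(\ha I+\cW'_\Delta)e=T^+_\Delta V_\Delta e=T^+_\Delta1=0$, it equals $(0,-ae)=g^*_\gamma$.
\end{remark}

By \eqref{factN} and \eqref{flux}, $g_j^*(\cF_j^N)=\langle\tilde f,1\rangle-\langle\psi_0,1\rangle$ for every $j$. Theorems \ref{T:eqN} and \ref{T:N} therefore give the following.

\begin{corollary}
Under \eqref{coef}, problem \eqref{Neu} is solvable in $H^s(\Omega)$ if and only if $\langle\tilde f,1\rangle=\langle\psi_0,1\rangle$. The solution is unique up to an additive constant.
\end{corollary}

\subsection{Stabilised systems}

Following \cite{Mik2018}, let $\hat\fN_j\,\cU:=\fN_j\,\cU+g^0(\cU)\,\cG_j$, where
\[
g^0(u,\varphi):=\frac1{|\pO|}\int_\pO\varphi\,dS,\qquad \cG_\gamma:=(a^{-1},\gamma a^{-1}),\qquad \cG_\Delta=\cG_A:=(0,1).
\]

\begin{theorem}\label{T:stab}
Under the hypotheses of Theorem~\ref{T:N}:

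{\rm(i)} The operator $\hat\fN_j:H^s(\Omega)\times H^{s-\ha}(\pO)\to Y_j$ is an isomorphism.

{\rm(ii)} If $g_j^*(\cF)=0$, then $\cU=\hat\fN_j^{-1}\cF$ satisfies $\fN_j\,\cU=\cF$ and $g^0(\cU)=0$. In particular, if \eqref{Neu} is solvable, then the systems $\hat\fN_j\,\cU=\cF^N_j$ all have the same solution $(u,\gamma u)$, where $u$ solves \eqref{Neu} and $\int_\pO\gamma u\,dS=0$.
\end{theorem}
\begin{proof}
The numbers $g^*_\gamma(\cG_\gamma)=-\langle e,1\rangle$ and $g^*_\Delta(\cG_\Delta)=g^*_A(\cG_A)=|\pO|$ are non-zero. Given $\cF\in Y_j$, put $c=g_j^*(\cF)/g_j^*(\cG_j)$. Applying $g_j^*$, we see that $\hat\fN_j\,\cU=\cF$ is equivalent to
\[
\fN_j\,\cU=\cF-c\,\cG_j,\qquad g^0(\cU)=c.
\]
By Theorem~\ref{T:N}, the solutions of the first equation form a line parallel to $\cU^0$. Since $g^0(\cU^0)=1$, exactly one of them satisfies the second. So the continuous operator $\hat\fN_j$ is bijective, which proves (i). Item (ii) is the case $c=0$, combined with Theorem~\ref{T:eqN}.
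\end{proof}

\section{Auxiliary assertions}\label{S:aux}

Here are the two classical results used above. The first is the multiplier theorem, see \cite[Theorems 1.4.1.1 and 1.4.1.2]{Grisvard}.

\begin{theorem}\label{T:mult}
Let $-\ha<t<\tha$ and $b\in C_+^{|t|}(\overline\Omega)$. Then $\|bv\|_{H^t(\Omega)}\le C\|b\|\,\|v\|_{H^t(\Omega)}$ for all $v\in H^t(\Omega)$. Here $\|b\|$ is the norm in $L_\infty(\Omega)$ if $t=0$, in $C^{0,1}(\overline\Omega)$ if $t=1$, and otherwise in any space $C^{m,\eta}(\overline\Omega)$ with $m+\eta>|t|$ that contains $b$.
\end{theorem}

The second concerns the Laplace operator only. Items (i) and (ii) go back to Verchota \cite{Verchota}; for the Sobolev scale see \cite[Theorem 8.1]{FMM}. Item (iii) is in \cite[Corollary 8.13]{McLean}. In our sign convention $W_\Delta1=-1$ in $\Omega$.

\begin{theorem}\label{T:layer}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain with connected boundary, and let $0<\sigma<1$.

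{\rm(i)} The operators $\cV_\Delta:H^{\sigma-1}(\pO)\to H^\sigma(\pO)$ and $-\ha I+\cW_\Delta:H^\sigma(\pO)\to H^\sigma(\pO)$ are isomorphisms.

{\rm(ii)} The operator $\ha I+\cW_\Delta:H^\sigma(\pO)\to H^\sigma(\pO)$ is Fredholm of index zero.

{\rm(iii)} $\langle\cV_\Delta\psi,\bar\psi\rangle>0$ for every non-zero $\psi\in H^{-\ha}(\pO)$.
\end{theorem}

\section*{Concluding remarks}

The six BDIE operators are the products of two BVP operators, $\cB^D$ and $\cB^N$, with three isomorphisms. Equivalence, invertibility, kernels and cokernels were all obtained from this fact. The choice of boundary equation affects only the factor $\cM_j$. In particular, the three cokernel functionals of the Neumann systems are the single functional $h\mapsto\langle h,1\rangle$, transported by $\cM_j$. All results hold in the whole range $\ha<s<\tha$ under the same assumptions on the coefficient that are used to write the systems down.

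\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{CMN} O.~Chkadua, S.E.~Mikhailov, D.~Natroshvili, Analysis of direct boundary-domain integral equations for a mixed BVP with variable coefficient, I: Equivalence and invertibility, \emph{J. Integral Equations Appl.} 21 (2009), 499--543.

\bibitem{Costabel} M.~Costabel, Boundary integral operators on Lipschitz domains: elementary results, \emph{SIAM J. Math. Anal.} 19 (1988), 613--626.

\bibitem{FMM} E.~Fabes, O.~Mendez, M.~Mitrea, Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains, \emph{J. Funct. Anal.} 159 (1998), 323--368.

\bibitem{Por} C.~Fresneda-Portillo, Boundary-domain integral equations for the mixed problem for the diffusion equation in inhomogeneous media based on a new family of parametrices on unbounded domains, arXiv:2002.07663.

\bibitem{Grisvard} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

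\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{Mik1999} S.E.~Mikhailov, Finite-dimensional perturbations of linear operators and some applications to boundary integral equations, \emph{Eng. Anal. Bound. Elem.} 23 (1999), 805--813.

\bibitem{Mik2002} S.E.~Mikhailov, Localized boundary-domain integral formulations for problems with variable coefficients, \emph{Eng. Anal. Bound. Elem.} 26 (2002), 681--690.

\bibitem{Mik2011} S.E.~Mikhailov, Traces, extensions and co-normal derivatives for elliptic systems on Lipschitz domains, \emph{J. Math. Anal. Appl.} 378 (2011), 324--342.

\bibitem{Mik2015} S.E.~Mikhailov, Analysis of segregated boundary-domain integral equations for variable-coefficient Dirichlet and Neumann problems with general data, arXiv:1509.03501.

\bibitem{Mik2018} S.E.~Mikhailov, Analysis of segregated boundary-domain integral equations for BVPs with non-smooth coefficients on Lipschitz domains, \emph{Bound. Value Probl.} 2018:87; arXiv:1710.03595. Our references to its statements and numbering are to the arXiv version of October 2017.

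\bibitem{MikPor} S.E.~Mikhailov, C.F.~Portillo, Analysis of boundary-domain integral equations based on a new parametrix for the mixed diffusion BVP with variable coefficient in an interior Lipschitz domain, arXiv:1809.02971.

\bibitem{Miranda} C.~Miranda, \emph{Partial Differential Equations of Elliptic Type}, 2nd ed., Springer, 1970.

\bibitem{Verchota} G.~Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, \emph{J. Funct. Anal.} 59 (1984), 572--611.

\end{thebibliography}
\end{document}
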